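\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\def\P{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
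\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\title[Log Fano structures on blow-ups along linear subspaces]
{Log Fano structures on blow-ups of products of\\ projective spaces along linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lesieutre and Park determined when the blow-up of $(\P^{n-1})^k$ at general points is of Fano type, and asked what happens for general linear subspaces. For the blow-up along $s$ general copies of $(\P^{d-1})^k$, we prove one numerical condition that is sufficient for being of Fano type and another that is necessary. For $d=1$ they agree and give the theorem of Lesieutre and Park. For any $k$ and $n$, they give the exact range of $s$ for all but $O(\sqrt n)$ values of $d$.
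\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k,s\geq 1$ and $n>d\geq 1$, put
$$
N:=k(n-1),\qquad \rho:=k(n-d)-1,
$$
and assume that $\rho\geq 1$. Take vector spaces $V_1,\ldots,V_k$ of dimension $n$ and general subspaces $L_{ij}\subset V_i$ of dimension $d$ for $1\leq j\leq s$. The subvarieties $Z_j:=\prod_i\P(L_{ij})$ of $Y:=\prod_i\P(V_i)$ have codimension $\rho+1$. We study the $N$-fold
$$
X=X_s(k,n,d):=\Bl_{Z_1,\ldots,Z_s}(\P^{n-1})^k .
$$
If $2d\leq n$, the centers are disjoint. Otherwise they meet transversally, and we blow up their strict transforms one after another.

The varieties with $d=1$ are Mukai's $X_{a,b,c}=X_{b+c}(a-1,c,1)$ (\cite{Muk}). By Castravet and Tevelev, $X_{a,b,c}$ is a Mori dream space exactly when $\frac1a+\frac1b+\frac1c>1$ (\cite[Theorem 1.3]{CT}). In this range, Lesieutre and Park showed that its anticanonical divisor is movable and big and that it is of Fano type (\cite[Theorem 1.1]{LP}). The case $a=2$ of the latter statement is due to Araujo and Massarenti (\cite{AM}). Here $X$ is \emph{of Fano type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. This forces the Cox ring of $X$ to be finitely generated (\cite[Corollary 1.3.2]{BCHM}).

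The introduction of \cite{LP} raises the problem of replacing points by general linear subspaces. The results on it that we know concern particular spaces or stronger kinds of positivity. Dumitrescu, Postinghel and Urbinati proved that the blow-up of $\P^3$ along $s$ general lines is weak Fano precisely for $s\leq 6$ (\cite{DPU}). Pintye and Prendergast-Smith computed cones of cycles for lines in $\P^4$ and $\P^5$ (\cite{PP}). Masamura recently determined which transversal blow-ups of projective spaces and Grassmannians along sub-Grassmannians are Fano (\cite{Mas}). For points on products of projective spaces of unequal dimensions, see \cite{GPP}.

Our main result extends \cite[Theorem 1.1]{LP} to subspaces of every dimension.

\begin{theorem}\label{main}
Suppose that one of the following conditions holds:
\begin{align}
&\gcd(n,d)=1\quad\text{and}\quad s\rho\,(dN-1)<kn^2(N-1), \tag{A}\label{A}\\
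&s\rho d<kn^2-n. \tag{B}\label{B}
\end{align}
Then $X=X_s(k,n,d)$ has these properties:\\
\indent$(1)$ $X$ is of Fano type, and in particular a Mori dream space.\\
\indent$(2)$ $-K_X$ is big, and some multiple of it has no fixed component.
\end{theorem}

When $n$ and $d$ are coprime, \eqref{B} implies \eqref{A}. The second result shows that there is little room beyond these bounds.

\begin{theorem}\label{converse}
If $s\rho d\geq kn^2$ and the subspaces are very general, then $-K_X$ is not big. In particular, $X$ is not of Fano type.
\end{theorem}

For $d=1$, condition \eqref{A} reads $s(N-1)<kn^2$, which is Mukai's inequality $\frac1a+\frac1b+\frac1c>1$, and Theorem \ref{converse} covers all other $s$. For $d\geq 2$ the two theorems do not always meet, but they usually do.

\begin{corollary}\label{cor}
Let the subspaces be very general.\\
\indent$(1)$ If no multiple of $\rho d$ lies in $[kn^2-n,kn^2)$, then
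$$
X \text{ is of Fano type}\iff -K_X \text{ is big}\iff s\rho d<kn^2 .
$$
For given $k$ and $n$, this applies to all but $O(\sqrt n)$ values of $d$, with an absolute implied constant.\\
\indent$(2)$ For every $(k,n,d)$ with $2d\leq n$, the two theorems together with \cite{DPU} decide whether $X$ is of Fano type for all $s$ with at most one exception.
\end{corollary}

For instance, the blow-ups of $\P^4$ along five lines or six planes, of $\P^{14}$ along nine lines, and of $(\P^6)^5$ along five copies of $(\P^1)^5$ are of Fano type. The blow-up of $\P^{42}$ along $s$ copies of $\P^{11}$ is of Fano type if and only if $s\leq 5$. Remark \ref{open} describes what is left open.

The proof in \cite{LP} rests on a Weyl group action and on the properties of the Cox ring found in \cite{CT}. We use neither. Instead, we move the subspaces to fibers of a scroll over an elliptic curve $C$. A point of $Y$ then determines a sheaf on $C$, and generalized theta divisors pull back to anticanonical divisors with the right multiplicities. Langton's algorithm shows that their linear system is log canonical. Under \eqref{A}, a sequence of mutations turns general points of $Y$ into stable representations of a quiver with relations. Its semi-invariants enlarge the system of theta divisors to one that is big and klt, and they survive when the subspaces become general again.

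Several ingredients are borrowed. The map from a space of extensions to the moduli of bundles on $C$ is the one behind the Poisson structures of Feigin--Odesskii and Polishchuk (\cite{FO}, \cite{Pol}). Restricting helices to an elliptic curve goes back to Bondal and Polishchuk (\cite{BP}). The description of the anticanonical class by the antisymmetrized Euler form is familiar from quiver moduli (see \cite{FRS}). Proposition \ref{multbound} is modeled on the semistability of the normal bundle of an elliptic normal curve, proved by Ein and Lazarsfeld (\cite{EL}).

\subsection*{Notations}
The ground field is $\C$, and $\P(V)$ parametrizes lines in $V$. We put $q:=n-d$, $V:=\bigoplus_iV_i$ and $L_j:=\bigoplus_iL_{ij}$, and call $(L_{ij})$ a \emph{configuration}. With $H_i$ the hyperplane classes and $E_j$ the exceptional divisors,
$$
-K_X=n\sum H_i-\rho\sum E_j .
$$
So a section of $-mK_X$ is a polynomial on $V$ of multidegree $(mn,\ldots,mn)$ with multiplicity at least $m\rho$ along every $L_j$. For a prime divisor $D$ over $Y$, we write $\ld(D)$ for its log discrepancy with respect to $(Y,0)$.

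We use the following standard facts about an elliptic curve $C$ (see \cite{At}, \cite[Section 9]{Br}, \cite{ST}). Every indecomposable object of $D^b(C)$ is a shift of a semistable sheaf, which is stable if its endomorphisms are scalars. A stable bundle is determined by its rank and determinant. Semistable objects have a \emph{phase}. It increases with the slope, equals $\frac12$ for $\cO_C$ and $1$ for torsion sheaves, and goes up by $1$ under the shift $[1]$. There are no nonzero maps that lower the phase. Hence $\Ext^*(A,B)$ sits in degree $0$ if the phase of $B$ minus that of $A$ lies in $(0,1)$. A stable object $A$ defines an autoequivalence
$$
T_A(B)=\Cone(\RHom(A,B)\otimes A\to B)
$$
fixing $A$, and $T_{\Psi A}\cong\Psi T_A\Psi^{-1}$ for any autoequivalence $\Psi$. Every autoequivalence acts on (rank, degree) through $SL_2(\Z)$, and on phases by a compatible increasing homeomorphism of $\mathbb R$.

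\subsection*{Organization}
Section \ref{ellsec} treats the special configurations and proves Theorem \ref{converse}. Section \ref{quivsec} constructs the quiver. Parts (1) and (2) of Theorem \ref{main} are proved in Sections \ref{lfsec} and \ref{movsec}.

\section{Anticanonical divisors from an elliptic curve}\label{ellsec}

Here we construct the special configurations and their theta divisors, and then prove Theorem \ref{converse}. Assume first that $\gcd(n,d)=1$. Choose pairwise non-isomorphic stable bundles $\cQ_1,\ldots,\cQ_k$ on $C$ of rank $q$ and degree $n$, and put $\cQ:=\bigoplus\cQ_i$. These are globally generated because $n>q$. Set
$$
V_i:=H^0(\cQ_i),\qquad L_x:=H^0(\cQ(-x))\subset V\quad\text{for } x\in C .
$$
Distinct points $p_1,\ldots,p_s\in C$ give the \emph{elliptic configuration} $L_j=L_{p_j}$.

If $g=\gcd(n,d)>1$, we carry out this construction for $(kg,n/g,d/g)$ and collect the $kg$ summands of $V$ into $k$ groups of $g$. This gives a configuration for $(k,n,d)$, again called elliptic. The substitution preserves $\rho$, $kn$, condition \eqref{B} and the inequality $s\rho d\geq kn^2$. \emph{All lemmas and propositions below assume that $\gcd(n,d)=1$.}

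A point of $Y$ is represented by a section $\lambda=(\lambda_i)$ of $\cQ$ with all $\lambda_i\neq 0$. The sheaf $G_\lambda:=\cQ/\lambda\cO_C$ has rank $\rho$ and degree $kn$. Let $Y^\circ\subset Y$ be the open set where it is semistable.

\begin{lemma}\label{versal}
An autoequivalence of $D^b(C)$ takes the sheaves $G_\lambda$ to a family of vector bundles $\cG_\lambda$ with fixed determinant, whose Kodaira--Spencer map $T_\lambda Y\to H^1(\cEnd_0\,\cG_\lambda)$ is surjective for every $\lambda\in Y$. In particular, $Y^\circ\neq\emptyset$. The same holds if $\cQ$ is replaced by $\cQ(-x)$.
\end{lemma}

\begin{proof}
We use only that the $\cQ_i$ are non-isomorphic and stable, with the same rank and the same positive degree. For $t\gg0$ we have $T_{\cO}^t\cQ_i=\cL_i[1]$, where the $\cL_i$ are non-isomorphic stable bundles of the same negative slope. Put $\cL=\bigoplus\cL_i$. Then $\cG_\lambda:=T^t_\cO G_\lambda[-1]$ is the extension
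$$
0\to\cL\to\cG_\lambda\to\cO_C\to0
$$
with class $\lambda\in V=H^1(\cL)$. The Kodaira--Spencer map is induced by the inclusion $\cHom(\cO_C,\cL)\subset\cEnd_0\,\cG_\lambda$. It is Serre dual to $H^0(\cEnd_0\,\cG_\lambda)\to\Hom(\cL,\cO_C)$.

An element in the kernel of the last map preserves $\cL$. It acts by scalars on the $\cL_i$ and on $\cO_C$, and these scalars agree since every $\lambda_i\neq0$. They vanish because the trace is zero. As $\Hom(\cO_C,\cL)=0$, the element is zero. Thus the family is versal among bundles with fixed determinant, so its general member is semistable.
\end{proof}

From now on, $G$ denotes a semistable bundle of rank $\rho$ and degree $kn$. Its slope exceeds that of $\cQ_i$, so $\dim\Hom(\cQ_i,G)=n$ and $h^0(G)=kn$. Hence $\RHom(G_\lambda,G)$ is computed by a square matrix, and we define
$$
\Theta_G(\lambda):=\det\Big(\bigoplus_i\Hom(\cQ_i,G)\xrightarrow{\ \lambda\ }H^0(G)\Big)\in H^0(Y,-K_Y).
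$$

\begin{proposition}\label{lc}
For every prime divisor $D$ over $Y$, there is a $G$ such that $\ord_D\Theta_G\leq\ld(D)$.
\end{proposition}

\begin{proof}
Let $R$ be the valuation ring of $D$, with uniformizer $t$. Let $\mathfrak D$ be the module of $\C$-derivations of $R$ preserving $(t)$. It is a submodule of colength $\ld(D)$ in $T_Y\otimes R$. For a vector bundle $\cG$ on $C_R$, let $e(\cG)$ be the length of the cokernel of the traceless Kodaira--Spencer map $\mathfrak D\to H^1(C_R,\cEnd_0\,\cG)$. The pull-back $\cG^{(0)}$ of the family in Lemma \ref{versal} satisfies $e(\cG^{(0)})\leq\ld(D)$, and its generic fiber is semistable.

Suppose that the special fiber of a bundle $\cG$ is unstable. Let $A$ be its maximal destabilizing subbundle, let $B$ be the quotient, and put $\cG':=\ker(\cG\to B)$. We have $\Hom(A,B)=0=\Ext^1(B,A)$. We claim that
\begin{equation}\label{drop}
e(\cG)\geq e(\cG')+\chi(B,A).
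\end{equation}
Locally $\cG=\mathcal A\oplus\mathcal B$ and $\cG'=\mathcal A\oplus t\mathcal B$ with $\mathcal A$ and $\mathcal B$ free. So $\mathcal K:=\cEnd_0\,\cG\cap\cEnd_0\,\cG'$ fits into exact sequences
\begin{gather*}
0\to\mathcal K\to\cEnd_0\,\cG\to\cHom(A,B)\to0,\\
0\to\mathcal K\to\cEnd_0\,\cG'\to\cHom(B,A)\to0 .
\end{gather*}
The first makes $H^1(\mathcal K)$ a submodule of colength $\chi(B,A)$ in $H^1(\cEnd_0\,\cG)$. The second shows that $H^1(\mathcal K)$ surjects onto $H^1(\cEnd_0\,\cG')$. An element of $\mathfrak D$ lifts locally to a derivation of $\cG$ that preserves $\cG'$. Therefore both Kodaira--Spencer maps factor through one map $\mathfrak D\to H^1(\mathcal K)$, and \eqref{drop} follows.

By Langton's theorem (\cite{La}), iterating this step from $\cG^{(0)}$ leads to a bundle $\cG^{(l)}$ with semistable special fiber. Choose $G$ so that its image $\widetilde G$ under the autoequivalence of Lemma \ref{versal} shares no stable factor with the geometric special fiber of $\cG^{(l)}$. Then $\RHom(\cG^{(l)},\widetilde G_R)=0$.

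For each bundle $\cG$ of the sequence, let $\vartheta(\cG)$ be the length of $\Ext^1(\cG,\widetilde G_R)$. The other Ext modules vanish. The exact sequence $0\to\cG'\to\cG\to B\to0$ gives
$$
\vartheta(\cG)-\vartheta(\cG')=\chi(B,\widetilde G)=\chi(B,A).
$$
Summing over the steps and using \eqref{drop}, we get $\ord_D\Theta_G=\vartheta(\cG^{(0)})\leq e(\cG^{(0)})\leq\ld(D)$.
\end{proof}

\begin{proposition}\label{multbound}
Let $f\neq0$ be a multihomogeneous polynomial on $V$ of total degree $a$, and let $m_0$ be its multiplicity along $L_x$ for general $x\in C$. Suppose that $m\geq m_0$ and that $f$ has multiplicity at least $m$ along $L_{p_1},\ldots,L_{p_s}$. Then
$$
s\rho d\,(m-m_0)\leq n\,(a\rho-kn\,m_0).
$$
In particular, we always have $kn\,m_0\leq a\rho$.
\end{proposition}

\begin{proof}
Take a general point $o\in C$ as the origin, and a general $\lambda_o\in L_o$. Then $\mult_{\lambda_o}f=m_0$. Lemma \ref{versal} for $\cQ(-o)$ gives an exact sequence
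\begin{equation}\label{seq}
0\to\cO(o)\xrightarrow{\ \lambda_o\ }\cQ\to G'\to0
\end{equation}
in which $G'$ is a semistable bundle of rank $\rho$. We move this sequence by translations.

Let $(z,y)$ be the coordinates on $C\times C$, put $\Gamma:=\{z=d\cdot y\}$, and let
$$
\mathcal P:=(z+y)^*\cO(o)\otimes z^*\cO(-o)\otimes y^*\cO(-o).
$$
Comparing determinants on the fibers $C\times\{y\}$, we find line bundles $\mathcal T_0,\ldots,\mathcal T_k$ on $C$ with
\begin{align*}
(z+qy)^*\cO(o)\otimes\mathcal P^{-n}&\cong\cO(\Gamma)\otimes y^*\mathcal T_0,\\
(z+qy)^*\cQ_i\otimes\mathcal P^{-n}&\cong z^*\cQ_i\otimes y^*\mathcal T_i .
\end{align*}
Restriction to $z=o$ gives $\deg\mathcal T_0=q^2-d^2$ and $\deg\mathcal T_i=qn$ for $i\geq 1$. Thus $\cH_i:=\mathcal T_i\otimes\mathcal T_0^{-1}$ has degree $dn$. Pulling \eqref{seq} back by $z+qy$ and twisting, we obtain
$$
0\to\cO(\Gamma)\to\bigoplus_i z^*\cQ_i\otimes y^*\cH_i\to\mathcal R\to0 .
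$$
The first map gives a section $\lambda(y)$ of $\mathcal V:=\bigoplus V_i\otimes\cH_i$ with $\lambda(y)\in L_{d\cdot y}$ and $\lambda(o)=\lambda_o$. Identify $\Gamma$ with $C$ by means of $y$. The bundle $\cN:=\mathcal R|_\Gamma$ is a twist of $[n]^*G'$, so it is semistable. Since $\Gamma^2=0$, its degree is $k(d^2n+qdn)=kdn^2$.

Evaluation along $\Gamma$ gives a surjection $\mathcal V\to\cN$. Differentiating the identity $\lambda(y)(d\cdot y)=0$ shows that, in local trivializations of the $\cH_i$, its kernel at $y$ is spanned by $L_{d\cdot y}$ and the derivative $\dot\lambda(y)$.

Let $(a_i)$ be the multidegree of $f$, and put $\cH:=\bigotimes\cH_i^{a_i}$. The term of order $m_0$ in the Taylor expansion of $f$ at $\lambda(y)$ is a nonzero section $\tau$ of $\Sym^{m_0}\mathcal V^*\otimes\cH$. The partial derivatives of $f$ of order $m_0-1$ vanish on every $L_x$. Their differentials at $\lambda(y)$ therefore kill $L_{d\cdot y}$ and $\dot\lambda(y)$. Hence $\tau$ is a section of $\Sym^{m_0}\cN^*\otimes\cH$, a semistable bundle of slope $adn-m_0kdn^2/\rho$.

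The partial derivatives of order $m_0$ have multiplicity at least $m-m_0$ along each $L_{p_j}$. So $\tau$ vanishes to this order at the $sd^2$ points $y$ with $d\cdot y\in\{p_1,\ldots,p_s\}$. Semistability gives $sd^2(m-m_0)\leq adn-m_0kdn^2/\rho$, as required. For the last assertion, take $m=m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $-K_X$ is big. Then for some $l\geq1$ there is a nonzero polynomial of multidegree $(ln-1,\ldots,ln-1)$ with multiplicity at least $l\rho$ along each $L_j$. For each $l$ this is a closed condition on the configuration. As ours is very general, the condition holds for all configurations, including the elliptic ones. Taking a multihomogeneous component for the finer decomposition of $V$, we may assume that $\gcd(n,d)=1$. The total degree $a$ is still less than $lkn$.

Apply Proposition \ref{multbound} with $m=\max(l\rho,m_0)$. Since $s\rho d\geq kn^2$, it gives $kn\,m\leq a\rho$. Thus $lkn\leq a$, a contradiction.
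\end{proof}

\section{Points of $Y$ as quiver representations}\label{quivsec}

The goal of this section is an algebra for which general points of $Y$ are stable modules and the $\Theta_G$ are semi-invariants. Choose the $\cQ_i$ and $p_j$ very general, so that
\begin{equation}\label{indep}
\det\cQ_1,\ldots,\det\cQ_k,\ \cO(p_1),\ldots,\cO(p_s)\ \text{ are $\Z$-independent in }\Pic(C).
\end{equation}

Put $\mathcal S:=\bigoplus_j\cO_{p_j}[-1]\oplus\cO_C\oplus\cQ$ and $\Lambda:=\End(\mathcal S)$. The summands of $\mathcal S$ have phases in $[0,1)$. So the only nonzero groups $\Ext^t(\mathcal S,\mathcal S)$ are $\Lambda$ for $t=0$ and, by Serre duality, the dual bimodule $\Lambda^*$ for $t=1$. A right $\Lambda$-module consists of vector spaces $U_i,W,W_j$ and maps
\begin{equation}\label{rep}
U_i\otimes V_i\to W\to W_j\quad\text{whose composite vanishes on }U_i\otimes L_{ij}.
\end{equation}
Write $\mathbf P_j,\mathbf O,\mathbf Q_i$ for the projective modules corresponding to $\cO_{p_j}[-1],\cO_C,\cQ_i$.

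Let $\cD$ be the bounded derived category of finite-dimensional $\Lambda$-modules. Let $\mathbb S=-\otimes^L_\Lambda\Lambda^*$ be its Serre functor, and put $\mu:=\mathbb S[-2]$. We have adjoint functors
$$
\iota^*:=-\otimes^L_\Lambda\mathcal S\colon\cD\to D^b(C),\qquad \iota_*:=\RHom(\mathcal S,-)\colon D^b(C)\to\cD,
$$
where $\Lambda$ acts through the dg algebra $\tau_{\leq0}\RHom(\mathcal S,\mathcal S)\simeq\Lambda$. By \eqref{indep}, the map $\iota^*\colon K_0(\cD)\to K_0(C)=\Z\oplus\Pic(C)$ is injective.

The truncation triangle of bimodules $\Lambda\to\RHom(\mathcal S,\mathcal S)\to\Lambda^*[-1]$ gives a triangle $\mu B\to B\to\iota_*\iota^*B$ for every $B\in\cD$. Hence there is a long exact sequence
\begin{equation}\label{les}
\cdots\to\Ext^t(A,\mu B)\to\Ext^t(A,B)\to\Ext^t(\iota^*A,\iota^*B)\to\cdots,
\end{equation}
in which $\Ext^t(A,\mu B)=\Ext^{2-t}(B,A)^*$. In particular, $\iota^*A$ is stable if $A$ is exceptional, and we call its phase the phase of $A$. For an exceptional pair $(A,B)$ we get $\Ext^*(A,B)=\Ext^*(\iota^*A,\iota^*B)$. Thus the left mutation $\mathbb L_AB=\Cone(\RHom(A,B)\otimes A\to B)$ satisfies
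\begin{equation}\label{mut}
\iota^*\mathbb L_AB=T_{\iota^*A}(\iota^*B).
\end{equation}

To $\lambda\in Y$ we attach $M_\lambda:=\Cone(\lambda\colon\mathbf O\to\bigoplus\mathbf Q_i)$, so that $\iota^*M_\lambda=G_\lambda$. Distinct points of $Y$ give non-isomorphic objects. Let $v\in K_0(\cD)$ be their common class. Let $\psi+1$ be the phase of $G$, so that $-\frac12<\psi<0$.

\begin{proposition}\label{collection}
Assume \eqref{A} or \eqref{B}. Then $\cD$ has a full strong exceptional collection each of whose members $A$ satisfies the following:\\
\indent$(1)$ the phase of $A$ lies in $(\psi,\psi+1)$, and the phase of $\mu A$ is less than $\psi$;\\
\indent$(2)$ $\Ext^t(A,M_\lambda)=0$ for all $t\neq0$ and $\lambda\in Y^\circ$.\\
Under \eqref{B}, we may take the collection $(\mathbf P_j,\mathbf O,\mathbf Q_i)$.
\end{proposition}

\begin{proof}
Define blocks of mutually orthogonal exceptional objects by
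$$
\sA_0:=\{\mathbf Q_i\},\quad\sA_1:=\{\mathbf O\},\quad\sA_2:=\{\mathbf P_j\},\quad\sA_{l+3}:=\mu\sA_l .
$$
By \cite{Bo}, each $(\sA_{l+2},\sA_{l+1},\sA_l)$ is a full exceptional collection, and $\mathbb SA=\mathbb L_{\sA_{l+2}}\mathbb L_{\sA_{l+1}}A$ for $A\in\sA_l$. Let $T_l$ be the product of the twists by the objects of $\iota^*\sA_l$. By \eqref{mut}, $T_{l+3}$ is the conjugate of $T_l$ by $T_{l+2}T_{l+1}$. So $\Phi:=T_{l+2}T_{l+1}T_l[-2]$ does not depend on $l$, and $\iota^*\mu A=\Phi\iota^*A$ for every $A\in\sA_l$.

Let $\Phi$ also denote the induced map on phases. The objects of $\sA_l$ have a common phase $\phi_l$, and $\phi_{l+3}=\Phi(\phi_l)$. We have
$$
\iota^*\mu\mathbf Q_i=\ker(V_i\otimes\cO_C\to\cQ_i)(p_1+\cdots+p_s)[-1],
$$
which is the shift by $[-1]$ of a bundle of slope $s-n/d$. Therefore
$$
\psi+1>\phi_0>\phi_1=\tfrac12>\phi_2=0>\phi_3 .
$$
Since $\Phi$ is increasing, the whole sequence $(\phi_l)$ is strictly decreasing.

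\smallskip
Step 1. \emph{We have $\phi_l\leq\psi$ for some $l$.}
The inequality $\phi_3<\psi$ means that $s-n/d<kn/\rho$, and this is equivalent to \eqref{B}. So assume \eqref{A}. Computing $T_2T_1T_0$, we see that $\Phi$ sends a class of rank $r$ and degree $e$ to the class with
$$
r'=(kdq-1)e-(kdn-1)r,\qquad e'=kn^2r-(knq-1)e+sr' .
$$
This matrix has determinant $1$ and trace $\operatorname{tr}\Phi=2-kn^2+s(kdq-1)$.

If all $\phi_l>\psi$, their limit is a fixed point of $\Phi$ in $[\psi,0)$. Then $\Phi$ has an eigenvector $(1,x)$ with $x\geq kn/\rho$. Its eigenvalue is
$$
z=(kdq-1)x-(kdn-1)\ \geq\ z_0:=\frac{dN-1}{\rho}\ \geq\ 1 .
$$
Hence $\operatorname{tr}\Phi=z+z^{-1}\geq z_0+z_0^{-1}$. This contradicts \eqref{A}, because of the identity
$$
\rho\,(dN-1)\big(z_0+z_0^{-1}-\operatorname{tr}\Phi\big)=(kdq-1)\big(kn^2(N-1)-s\rho\,(dN-1)\big).
$$

\smallskip
Step 2. \emph{Choose $l\geq0$ with $\phi_{l+3}\leq\psi<\phi_{l+2}$. Then $(2)$ holds for all objects of $\sA_0,\ldots,\sA_{l+2}$.}
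For $\lambda\in Y^\circ$, the section $\lambda$ has no zeros. So $M_\lambda$ is the $\Lambda$-module with
\begin{equation}\label{Mlambda}
U_i=\C,\qquad W=V/\C\lambda,\qquad W_j=V/(L_j+\C\lambda).
\end{equation}
This settles the first three blocks. From \eqref{les} we get an exact sequence
\begin{equation}\label{step}
\Ext^t(A,M_\lambda)\to\Ext^t(\mu A,M_\lambda)\to\Ext^t(\iota^*\mu A,G_\lambda).
\end{equation}
It shows that (2) passes from $A$ to $\mu A$ as long as the phase of $\mu A$ lies in $(\psi,\psi+1)$.

\smallskip
Step 3. \emph{Choice of the collection.}
A collection of blocks with strictly increasing phases in $(\psi,\psi+1)$ is strong, since its Ext groups can be computed on $C$. If $\phi_{l+3}<\psi$, then $(\sA_{l+2},\sA_{l+1},\sA_l)$ has all the required properties. Under \eqref{B} this happens with $l=0$.

Suppose that $\phi_{l+3}=\psi$. For $A\in\sA_l$ put $B:=\mathbb L_{\sA_{l+1}}A[-1]$. These objects form a block $\mathsf B$, of phase $\beta$ say. We take the collection $(\sA_{l+2},\mathsf B,\sA_{l+1})$.

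The twist $T_{l+1}$ fixes the phase $\phi_{l+1}+1>\phi_l$, so $\beta<\phi_{l+1}$. The twist $T_{l+2}$ fixes $\phi_{l+2}$ and sends $\beta$ to $\psi+1$, because $\mathbb L_{\sA_{l+2}}B=\mu A[1]$. So $\beta>\phi_{l+2}$, and the collection is strong. By \eqref{mut} we have $\iota^*\mu B=\Phi\iota^*B$. Thus (1) follows from $\Phi(\phi_{l+1})=\phi_{l+4}<\psi$.

It remains to check (2) for $B$. There are triangles $B\to A'\to A$ and $A''\to B\to\mu A[1]$, where $A'$ and $A''$ are sums of objects of $\sA_{l+1}$ and $\sA_{l+2}$. The first shows that $\Ext^t(B,M_\lambda)=0$ for $t\neq-1,0$. The second shows that $\Ext^{-1}(B,M_\lambda)$ is a quotient of $\Ext^{-2}(\mu A,M_\lambda)$, which vanishes by \eqref{step}.
\end{proof}

From now on we assume \eqref{A} or \eqref{B}. Let $\Lambda'$ be the endomorphism algebra of the collection in Proposition \ref{collection}, with $\Lambda'=\Lambda$ under \eqref{B}. It is given by an acyclic quiver with relations, and we identify $\cD$ with its derived category (\cite{Bo}). The indecomposable projective $\Lambda'$-modules are the members $A$ of the collection, and the indecomposable injective ones are the $\mathbb SA$. For $\lambda\in Y^\circ$, the object $M_\lambda$ is a $\Lambda'$-module.

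Define a linear form on $K_0(\cD)$ by
\begin{equation}\label{theta}
\theta(u):=\chi(u,\iota_*G)=\chi(\iota^*u,\iota^*v)=\chi(u,v)-\chi(v,u),
\end{equation}
where the last equality comes from \eqref{les}. A module of class $v$ is \emph{$\theta$-stable} if $\theta$ is positive on its proper nonzero submodules.

\begin{lemma}\label{modules}
For every $G$ the following hold.\\
\indent$(1)$ $\iota_*G$ is isomorphic to a complex $\varphi_G\colon I^0\to I^1$ of injective $\Lambda'$-modules in degrees $0$ and $1$.\\
\indent$(2)$ Let $M$ be a $\Lambda'$-module, possibly over an extension field of $\C$, such that $\Hom(M,\varphi_G)$ is bijective. Then $\Ext^t(M,M)=0$ for $t\geq2$.\\
\indent$(3)$ $M_\lambda$ is $\theta$-stable for general $\lambda$.
\end{lemma}

\begin{proof}
(1) Let $A$ be in the collection. By Proposition \ref{collection} (1), $\Ext^*(A,\iota_*G)=\Ext^*(\iota^*A,G)$ sits in degree $0$. So $\iota_*G$ is a $\Lambda'$-module. Also $\Ext^t(\mathbb SA,\iota_*G)$ is dual to $\Hom(G,\iota^*\mu A[3-t])$, which vanishes for $t\geq2$ by comparison of phases. If $t$ is the length of the minimal injective resolution $I^\bullet$ of $\iota_*G$, then $\Ext^t(I^t,\iota_*G)\neq0$. Hence $t\leq1$.

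(2) We may assume that the field is algebraically closed. The modules $M$ for which $\Hom(M,\varphi_G)$ is bijective form a category $\mathcal W$ closed under kernels and cokernels. The condition says that $\RHom(\iota^*M,G)=0$. It implies that each indecomposable summand of $\iota^*M$ has phase in $\psi+\Z$. These phases are greater than $\psi$ because $M$ has a finite projective resolution. They are less than $\psi+2$ because $M$ has a finite injective resolution. So $\iota^*M$ is a semistable bundle with the slope of $G$, and $\iota^*$ is exact on $\mathcal W$. Being injective on $K_0$, it kills no nonzero module. Thus it is faithful on $\mathcal W$.

By \eqref{les}, $\Ext^2(M,M)^*=\Hom(M,\mu M)$ is the kernel of $\End(M)\to\End(\iota^*M)$, so it is zero. For $t\geq3$, both neighbors of $\Ext^t(M,M)$ in \eqref{les} vanish.

(3) Given $\lambda\in Y^\circ$, choose $G$ such that $M_\lambda\in\mathcal W$. For a submodule $M\subset M_\lambda$, the map $\Hom(M,\varphi_G)$ is surjective. So $\theta(M)\geq0$, with equality only if $M\in\mathcal W$. If moreover $M$ is proper and nonzero, then $\iota^*M$ is a proper nonzero subbundle of $G_\lambda$ of the same slope, with class in the countable group $\iota^*K_0(\cD)$.

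By Lemma \ref{versal}, a very general $G_\lambda$ is a sum of stable bundles whose determinants are very general subject to having a fixed product. Such a bundle has no subbundle of this kind. Stability is an open condition, so (3) follows.
\end{proof}

\section{Log Fano structure of $X_s(k,n,d)$}\label{lfsec}

We now build a big klt linear system for the elliptic configuration, and deform it to prove Theorem \ref{main} (1).

Let $S_x$ be the simple $\Lambda'$-modules, and let $M_x$ be the space of a module $M$ at the vertex $x$. For a linear form $\sigma$ on $K_0(\cD)$, put
$$
\textstyle\det_\sigma M:=\bigotimes_x(\det M_x)^{\sigma(S_x)} .
$$
This also makes sense for families of objects of $\cD$. Let $\SI_\sigma$ be the space of semi-invariants of weight $\sigma$ on the scheme of $\Lambda'$-modules of class $v$. We view its elements as natural assignments $M\mapsto f(M)\in\det_\sigma M$.

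A map $\varphi\colon I\to I'$ of injective modules with $\chi(v,I)=\chi(v,I')$ gives the semi-invariant $\delta_\varphi(M):=\det\Hom(M,\varphi)$, of weight $\chi(-,I)-\chi(-,I')$. These determinants span all semi-invariants. For quivers without relations this is the theorem of Derksen--Weyman and Schofield--Van den Bergh (\cite{DW}, \cite{SvdB}), and the case with relations follows by linear reductivity.

Fix $m\geq2$ such that $\SI_{m\theta}$ generates the ring $\bigoplus_{t\geq0}\SI_{tm\theta}$. The objects $M_\lambda$ form the family $\cM:=\Cone(\mathbf O\otimes\cO_Y\to\bigoplus\mathbf Q_i\otimes\cO_Y(H_i))$ over $Y$. We have
$$
\textstyle\det_\theta\cM\cong\det\RHom(\cM,\iota_*G)^{-1}\cong\cO_Y(-K_Y).
$$
Evaluating $\SI_{m\theta}$ on $\cM$ gives a space $\mathfrak d$ of sections of $-mK_Y$ over $Y^\circ$. It contains $\Theta_G^m$ for every $G$, since $\delta_{\varphi_G}(\cM)=\Theta_G$ up to a scalar.

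\begin{proposition}\label{deform}
The elements of $\mathfrak d$ are regular on $Y$ and define a generically injective rational map. Over an \'etale neighborhood of the elliptic configuration in the space of all configurations, each of them extends to a family of sections of $-mK_Y$ with multiplicity at least $m\rho$ along every $Z_j$. Likewise, each $\Theta_G$ extends to a family of sections of $-K_Y$ with multiplicities at least $\rho$.
\end{proposition}

\begin{proof}
By King's theorem (\cite{Ki}), $\SI_{m\theta}$ separates the isomorphism classes of $\theta$-stable modules. So generic injectivity follows from Lemma \ref{modules} (3).

Let $F=(U_i,W,W_j)$ be a representation as in \eqref{rep} for an arbitrary configuration. Call it \emph{admissible} if the dimensions are $(mn,mkn,m\rho)$ and the maps $W\to W_j$ are surjective. Then
$$
\Theta_F(\lambda):=\det\Big(\bigoplus U_i\xrightarrow{\ \lambda\ }W\Big)
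$$
is a section of $-mK_Y$. The matrix has corank at least $m\rho$ on $L_j$, so $\mult_{Z_j}\Theta_F\geq m\rho$. The $\Lambda$-module $\iota_*G^{\oplus m}$ is admissible, because $G$ has slope greater than $1$ and so is globally generated.

For $\varphi\in\mathbb H:=\Hom((I^0)^{\oplus m},(I^1)^{\oplus m})$, let $F_\varphi\in\cD$ be the corresponding two-term complex. By semicontinuity, $F_\varphi$ is an admissible $\Lambda$-module for $\varphi$ in an open neighborhood $\mathbb H^\circ$ of $\varphi_G^{\oplus m}$. For such $\varphi$, both $\delta_\varphi(\cM)$ and $\Theta_{F_\varphi}$ are the canonical section of the line bundle $\det\RHom(\cM,F_\varphi)^{-1}$ on $Y$. So they agree up to a scalar.

We claim that the $\delta_\varphi$ with $\varphi\in\mathbb H^\circ$ span $\SI_{m\theta}$. A determinant does not change if we add an identity map, or add injective summands at vertices where $v$ vanishes. So $\SI_{m\theta}$ is spanned by determinants of maps $(I^0)^{\oplus m}\oplus J\to(I^1)^{\oplus m}\oplus J$ with $J$ injective. For fixed $J$, any dense set of these maps gives the same span. Hence we may assume that the component $J\to J$ is invertible, and cancel it. For the same reason we may replace $\mathbb H$ by $\mathbb H^\circ$. This proves the claim.

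It now suffices to deform $F=F_\varphi$ together with the configuration. The relations \eqref{rep} are the vanishing of a section of a vector bundle with fiber $\bigoplus_{i,j}\Hom(U_i\otimes L_{ij},W_j)$. The cokernel of the derivative of this section at $F$, with the configuration held fixed, is $\Ext^2_\Lambda(F,F)$. This group vanishes, since $F$ is a two-term complex of injective $\Lambda'$-modules. So the scheme of pairs (configuration, representation) is smooth over the space of configurations at $F$, and it has an \'etale local section through $F$. The same argument applies to $\iota_*G$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{klt}
For general $f\in\mathfrak d$, the pair $(Y,\frac1m\Div f)$ is klt.
\end{proposition}

\begin{proof}
By Bertini's theorem on a log resolution of $\mathfrak d$, it suffices to prove that $\ord_D\mathfrak d<m\ld(D)$ for every prime divisor $D$ over $Y$. Choose $G$ with $\ord_D\Theta_G\leq\ld(D)$ by Proposition \ref{lc}. Since $\Theta_G^m\in\mathfrak d$, we are done unless
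\begin{equation}\label{bad}
\ord_D\mathfrak d=m\ord_D\Theta_G=m\ld(D).
\end{equation}
Assume \eqref{bad}. Let $\Omega$ be a rational $N$-form on $Y$ with divisor $-\Div\Theta_G$. Then $\Omega$ has a simple pole along $D$.

Let $R\subset K:=\C(Y)$ be the valuation ring of $D$. The open set $\mathcal U:=\{\delta_{\varphi_G}\neq0\}$ in the scheme of $\Lambda'$-modules of class $v$ is affine. Its ring of invariants is generated by $\SI_{m\theta}/\delta_{\varphi_G}^m$. By \eqref{bad}, these functions take values in $R$ on the module $\cM_K$.

We apply semistable reduction (\cite[Theorem A.8]{AHH}) in the following form. If a reductive group acts on an affine scheme of finite type and all invariants of a $K$-point lie in $R$, then after a finite extension a translate of the point is integral. We obtain a finite extension $K'/K$, a discrete valuation ring $R'\subset K'$ dominating $R$, and a module $\cM'\in\mathcal U(R')$ with $\cM'_{K'}\cong\cM_{K'}$. The form $\Omega$ still has a simple pole at $R'$. We show that it is regular there, which is a contradiction.

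Let $\mathcal F$ be any family of objects of class $v$. The minimal projective bimodule resolution of $\Lambda'$ gives a natural filtration of $\RHom(\mathcal F,\mathcal F)$ whose graded pieces are sums of the complexes $\mathcal F_x^\vee\otimes\mathcal F_y\otimes\Ext^t(S_x,S_y)[-t]$. Taking determinants and using \eqref{theta}, we get an isomorphism
$$
\textstyle\det\RHom(\mathcal F,\mathcal F)^{-1}\cong\det_\theta\mathcal F,
$$
compatible with base change and with isomorphisms of families.

Now let $\mathcal F$ be $\cM$ or $\cM'$. At the generic point, $\RHom(\mathcal F,\mathcal F)$ has the scalars in degree $0$, an $N$-dimensional space in degree $1$, and no other cohomology. So the top exterior power of the Kodaira--Spencer map is a rational section $\kappa(\mathcal F)$ of $\omega\otimes\det_\theta\mathcal F$, where $\omega$ is the sheaf of $N$-forms on the base. The quotient $\kappa(\mathcal F)/\delta_{\varphi_G}(\mathcal F)$ is a rational $N$-form. By naturality, $\cM$ and $\cM'$ give the same form over $K'$.

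For every $\lambda\in Y$, the complex $\RHom(M_\lambda,M_\lambda)$ is $\C^{k+1}\to V$, with cohomology $\C$ and $\bigoplus V_i/\C\lambda_i=T_\lambda Y$. So $\kappa(\cM)$ has no zeros or poles on $Y$, and our form is a nonzero constant multiple of $\Omega$.

Over $R'$, the section $\delta_{\varphi_G}(\cM')$ is a generator. By Lemma \ref{modules} (2) for the special fiber, $\Ext^t(\cM',\cM')=0$ for $t\geq2$. Moreover $\End(\cM')=R'$. Thus $\det_\theta\cM'$ is the determinant of the finitely generated $R'$-module $P:=\Ext^1(\cM',\cM')$. If $\pi$ is a uniformizer and the torsion of $P$ has length $e$, then
$$
\textstyle\det P=\pi^{-e}\bigwedge^N(P/\text{torsion})\ \supset\ \bigwedge^N(P/\text{torsion}).
$$
The Kodaira--Spencer map sends derivations of $R'$ into $P$. Hence $\kappa(\cM')$ is regular, and so is $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Suppose that $-K_X$ is big and that there is a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_\Q0$ and $\mult_{Z_j}\Delta\geq\rho$ for all $j$. Then the crepant pull-back $\Delta_X$ of $\Delta$ is effective, and $(X,\Delta_X)$ is klt. Write $-K_X\sim_\Q A+B$ with $A$ ample and $B$ effective. As in \cite[Remark 3.1]{LP}, the pair $(X,(1-\epsilon)\Delta_X+\epsilon B)$ is log Fano for small $\epsilon>0$. So it is enough to establish these two hypotheses.

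\smallskip
Case 1. $\gcd(n,d)=1$. Take a basis of $\mathfrak d$ containing a general element $f$, and deform it by Proposition \ref{deform}. Being generically finite and being klt are open conditions. So for a general configuration we get sections of $-mK_X$ that define a generically finite map, and $-K_X$ is big. By Proposition \ref{klt}, the deformation of $\frac1m\Div f$ serves as $\Delta$.

\smallskip
Case 2. $g=\gcd(n,d)>1$, so that \eqref{B} holds. Apply the results above to $(kg,n_0,d_0):=(kg,n/g,d/g)$. Index the $kg$ summands of $V$ by $\alpha$, let $i(\alpha)$ be the group containing $\alpha$, and put $Y_0:=\prod_\alpha\P(V_\alpha)$. Here $\Lambda'=\Lambda$, and $\theta$ takes the values $\rho,kn,n_0$ on $\mathbf P_j,\mathbf O,\mathbf Q_\alpha$.

For a small rational $\epsilon>0$, let $\theta'$ take the values $\rho,(1-\epsilon)kn,(1-\epsilon)n_0$ on these modules. Then $\theta'(v)=0$, and a general $M_\lambda$ is $\theta'$-stable by Lemma \ref{modules} (3). By \cite{Ki}, some $f'\in\SI_{m'\theta'}$ with $m'>0$ does not vanish on it. Take a general $f\in\SI_{m\theta}$ and a small rational $\eta>0$. On $Y_0$, put
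$$
\Delta_0:=\tfrac{1-\eta}{m}\Div f(\cM)+\tfrac{\eta}{m'}\Div f'(\cM)\ \sim_\Q\ -(1-\eta\epsilon)K_{Y_0}.
$$
The pair $(Y_0,\Delta_0)$ is klt by Proposition \ref{klt}.

The same two polynomials define a $\Q$-divisor on $V$, and hence one on $Y$. These are klt as well. Indeed, blowing up the origin in every $V_\alpha$ gives the total space of $\bigoplus\cO(-H_\alpha)$ over $Y_0$. The crepant pull-back to this space is the pull-back of $\Delta_0$ plus the $kg$ coordinate divisors, each with coefficient $1-\eta\epsilon n_0<1$.

It remains to deform the two polynomials. By linear reductivity, any $h\in\SI_\sigma$ lifts to a semi-invariant of the quiver of $\Lambda$ \emph{without} relations. For any configuration $(L_{ij})$ in $V_1,\ldots,V_k$ near the elliptic one, formula \eqref{Mlambda} defines a family of representations of this quiver on $Y\setminus\bigcup Z_j$. It extends over the generic point of each $E_j$ as
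$$
U_\alpha=\cO(H_{i(\alpha)}),\quad W=\frac{\bigoplus_iV_i\otimes\cO(H_i)}{\cO},\quad W_j=\frac{\bigoplus_i(V_i/L_{ij})\otimes\cO(H_i)}{\cO(E_j)} .
$$
Evaluating the lift of $h$ on this family gives a section of
$$
\sum_\alpha\sigma(\mathbf Q_\alpha)H_{i(\alpha)}-\sum_j\sigma(\mathbf P_j)E_j .
$$
Since the $Z_j$ have codimension at least $2$, this is a polynomial on $V$ depending regularly on the configuration. It has multiplicity at least $\sigma(\mathbf P_j)$ along $L_j$, and it equals $h(\cM)$ for the elliptic configuration.

Apply this to $f$ and $f'$. For a general configuration we get a klt pair $(Y,\Delta')$ with $\Delta'\sim_\Q-(1-\eta\epsilon)K_Y$ and $\mult_{Z_j}\Delta'\geq\rho$. So $-K_X$ is big. Adding a general ample $\Q$-divisor to $\Delta'$ gives $\Delta$.
\end{proof}

\section{Movability of $-K_X$}\label{movsec}

Movability follows by comparing a fixed component with the bound of Proposition \ref{multbound}. We then deduce the corollary.

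\begin{proof}[Proof of Theorem \ref{main} (2)]
Bigness has already been shown. In choosing the elliptic configuration, fix first the bundle $\cQ$, then a $G$ with $\Theta_G\neq0$, and then very general points $p_j$. Each factor of $\Theta_G$ then has the same multiplicity along $L_{p_j}$ as along a general $L_x$. By Proposition \ref{multbound}, every polynomial $f_0$ dividing a power of $\Theta_G$ satisfies
\begin{equation}\label{factor}
\mult_{L_{p_j}}f_0\leq\frac{\rho}{kn}\deg f_0 .
\end{equation}
The polynomial $\Theta_G$ deforms to a section $\Theta$ of $-K_X$. This is Proposition \ref{deform} if $\gcd(n,d)=1$, and Case 2 above with $h=\delta_{\varphi_G}$ otherwise.

It suffices to treat the geometric generic configuration. By part (1), there is an $l>0$ such that the section ring of $-lK_X$ is generated in degree one. Let $F$ be the fixed part of $|-lK_X|$. Then $tF$ is the fixed part of $|-tlK_X|$ for all $t\geq1$, so $F$ is not big.

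By \eqref{factor} and semicontinuity, $\Theta$ has multiplicity exactly $\rho$ along each $Z_j$. So $F$ contains no $E_j$, and it is the strict transform of the divisor of a polynomial $f$ dividing $\Theta^l$. Permuting the factors of $Y$ preserves the generic point of the space of configurations. Hence $f$ has multidegree $(b,\ldots,b)$ for some $b\geq0$. Specializing $f$ to a divisor $f_0$ of $\Theta_G^l$ and using \eqref{factor}, we get $\mult_{Z_j}f\leq\rho b/n$. Thus $F+\frac bnK_X$ is $\Q$-linearly equivalent to an effective divisor. Since $-K_X$ is big and $F$ is not, $b=0$. Therefore $F=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Under the hypothesis, every $s$ satisfies either \eqref{B} or $s\rho d\geq kn^2$. This gives the equivalences. To count the other values of $d$, we may assume that $n$ is large and that $\sqrt n\leq d\leq n-\sqrt n$. Suppose that $s\rho d\in[kn^2-n,kn^2)$. Then $4\leq s=O(\sqrt n)$. Put $\nu:=\frac12(n-\frac1k)$. The number
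$$
\rho d/k=\nu^2-(d-\nu)^2
$$
lies in an interval of length at most $n/s$ that ends at $n^2/s$. For $s=4$ this allows $O(\sqrt n)$ values of $d$. For each $s\geq5$ it forces $|d-\nu|\geq n/5$, and so allows $O(1)$ values.

(2) For $d=1$ nothing is left undecided. For $2\leq d\leq n/2$ we have $\rho d\geq n$, unless $(k,n,d)$ is $(1,4,2)$ or $(1,5,2)$. Outside these two cases, at most one multiple of $\rho d$ lies in $[kn^2-n,kn^2)$. For $(1,5,2)$, condition \eqref{A} covers $s\leq5$ and Theorem \ref{converse} covers $s\geq7$. For $(1,4,2)$, \cite{DPU} covers $s\leq6$ and Theorem \ref{converse} covers $s\geq8$.
\end{proof}

\begin{remark}\label{open}
We have not obtained a complete classification. The theorems say nothing when $kn^2-n\leq s\rho d<kn^2$ and \eqref{A} fails. Six lines in $\P^4$ and ten lines in $\P^{16}$ are two such cases. The Euler form of $\Lambda$ gives
$$
\chi(\iota_*G,\iota_*G)=s\rho\,(dN-1)-kn^2(N-1),
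$$
so the inequality in \eqref{A} says exactly that this number is negative. It is natural to ask whether that inequality characterizes the Fano type property for all $(k,n,d,s)$, coprime or not. For $d\geq2$ we also do not know whether $X$ can be a Mori dream space in the range of Theorem \ref{converse}.
\end{remark}

\end{document}
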